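# A short proof of Clay's fixed point theorem for deformation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a group of outer automorphisms with a finite orbit in a deformation space of irreducible, locally finite trees has a fixed point. This contains Clay's fixed point theorem, and hence the realization theorem for finite subgroups of $\mathrm{Out}(F_n)$. The edges of the fixed tree are the clopen sets of ends that minimize a count of crossings. No splitting theorem or accessibility theorem is used.

## 1. Introduction

Let $G$ be a finitely generated group. A *$G$-tree* is a metric simplicial tree with a minimal isometric action of $G$ without inversions. Such an action is cocompact. A subgroup is *elliptic* if it fixes a point.

The *deformation space* of a $G$-tree consists of all $G$-trees with the same elliptic subgroups, up to equivariant homothety. Outer automorphisms that preserve the family of elliptic subgroups act on it by precomposition.

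A group $G$ belongs to $GVP(n)$ if it acts cocompactly and irreducibly on a locally finite tree whose edge stabilizers are virtually polycyclic of Hirsch length $n$. The resulting deformation space $\mathcal D_G$ consists of locally finite trees and is invariant under $\mathrm{Out}(G)$. These two known facts are part of the setting of the next theorem, and we reprove them in the appendix.

**Theorem (Clay [Cl]).** *Let $G\in GVP(n)$, and let $K\le \mathrm{Out}(G)$ be a polycyclic subgroup that fixes a point of $\mathcal D_G$. Then every subgroup $H\le\mathrm{Out}(G)$ commensurable with $K$ fixes a point of $\mathcal D_G$.*

Since $H\cap K$ has finite index in $H$, the group $H$ has a finite orbit. So Clay's theorem is a special case of the following.

**Theorem A.** *Let $\mathcal D$ be a deformation space of irreducible, locally finite $G$-trees, and let $H\le\mathrm{Out}(G)$ preserve $\mathcal D$. If $H$ has a finite orbit in $\mathcal D$, then $H$ has a fixed point in $\mathcal D$.*

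### Previous work

For free groups the theorem is due to Zimmermann [Z], Culler [Cu] and Khramtsov [Kh]. Later approaches to that case use dismantlability of the sphere graph (Hensel–Osajda–Przytycki [HOP]) or the collapse of cube complexes (work of Hagen and Wilton described in [HT]).

In general, the task is to make the preimage $\Gamma\le\mathrm{Aut}(G)$ of $H$ act on a suitable tree. Three existing methods are relevant.

1. **Repeated splitting.** Clay uses Stallings' theorem and the splitting theorem of Dunwoody and Roller [DR]. The process stops by Bestvina–Feighn accessibility [BF], and the result is identified using cohomological dimension. Kropholler [Kp] proves a more general decomposition theorem by cohomological methods.

2. **Quasi-actions.** Mosher, Sageev and Whyte [MSW] prove that every cobounded quasi-action on a bushy tree of bounded valence is quasiconjugate to an action on a tree. From the action on the ends they build a graph, then a simply connected 2-complex, and then apply Dunwoody's tracks.

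3. **Cuts in graphs.** The most elementary method I know is that of Diekert and Weiß [DW], which extends Krön's proof of Stallings' theorem [Kr]. It starts from an action on a locally finite graph of finite tree-width. Among cuts with connected sides, it minimizes first the edge boundary and then a crossing number. It needs the Thomassen–Woess finiteness lemma, a uniform bound on minimal edge boundaries, a proof that the relevant corners are connected, and an analysis of blocks to control vertex stabilizers.

### What is new

The contribution is the proof. Theorem A has no polycyclicity hypothesis, but in view of [MSW] I do not claim priority for its statement.

The new point is that *the crossing number can replace the edge boundary*. For clopen sets of ends of a tree, one count gives both the finiteness (Lemma 1) and the inequality (Lemma 2) that the minimization needs. Consequently:

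- no auxiliary graph or complex with a $\Gamma$-action is built;
- cuts need not be connected in any sense, so corners are automatically cuts;
- accessibility is replaced by taking a maximum over finitely many orbits;
- local finiteness and the identification of the elliptic subgroups follow from compactness.

Several ingredients are borrowed, and all of these are proved below. Clopen partitions of the ends are the quasi-edges of [MSW]. Lemma 2 is due to Dunwoody and Krön [DK], [Kr, §3]. Minimizing in two stages for each pair of ends follows [DW]; see also [CK]. The passage from a nested family to a tree goes back to Dunwoody [Du].

We quote only the following textbook facts.

- A quasi-isometry of locally finite trees induces a homeomorphism of their spaces of ends. This respects composition, and maps at bounded distance induce the same homeomorphism [BH, I.8.29].
- A group with a finite orbit in a tree fixes a point. A tree automorphism without a fixed point is *hyperbolic*: it translates along an axis, which is the only line it preserves. A group containing a hyperbolic element has a unique minimal invariant subtree. A $G$-tree is irreducible if and only if some two hyperbolic elements have a hyperbolic commutator. See [CM] and [GL, §2].

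## 2. Counting crossings

In Sections 2 and 3, $T$ is a locally finite tree in which every vertex has valence at least 3, and actions may invert edges. The space $X$ of ends of $T$ is a Cantor set.

A *cut* is a clopen set $A\subset X$ other than $\emptyset$ and $X$. We write $A^c=X\setminus A$. A cut $B$ *splits* a set $Y$ if both $B$ and $B^c$ meet $Y$.

Two cuts $A,B$ *cross* if $B$ splits both $A$ and $A^c$. Equivalently, the four *corners*
$$A\cap B,\qquad A^c\cap B^c,\qquad A\cap B^c,\qquad A^c\cap B$$
are nonempty, in which case they are cuts. The first two corners are called *opposite*, and so are the last two. For a family $\mathcal B$ of cuts, put
$$n_{\mathcal B}(A)=\#\{B\in\mathcal B : B\text{ crosses }A\}.$$

The *shadow* of an oriented edge is the set of ends of the half-tree into which it points. Distinct oriented edges have distinct shadows, and no two shadows cross.

Fix a vertex $o$. A *cylinder of depth $r\geq 1$* is the shadow of an edge that points away from $o$ and ends at distance $r$ from $o$. The cylinders of a given depth form a finite partition of $X$, and all cylinders together form a base of the topology. By compactness, each cut is a union of cylinders of depth $r$ for all large $r$.

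**Lemma 1.** *Let $\mathcal B$ be a family of cuts, each crossing at most $k$ shadows, and let $A,A'$ be cuts. Then only finitely many $B\in\mathcal B$ cross $A$, and only finitely many satisfy $A\subsetneq B\subsetneq A'$.*

*Proof.* Choose $r$ so that $A$ and $A'$ are unions of cylinders of depth $r$. For $B$ of either kind, each of $B$ and $B^c$ is split by $A$ or by $A'$, so neither lies in a single cylinder of depth $r$. In other words, $B$ splits the complement of every cylinder of depth $r$.

If $B$ also split a cylinder of depth $r+k$, it would cross the $k+1$ cylinders of depths $r,\dots,r+k$ containing that cylinder. Hence $B$ is a union of cylinders of depth $r+k$. There are finitely many such unions. ∎

**Lemma 2.** *Suppose that $n_{\mathcal B}$ takes finite values. If $P,Q$ are opposite corners of crossing cuts $A,B$, then*
$$n_{\mathcal B}(P)+n_{\mathcal B}(Q)\le n_{\mathcal B}(A)+n_{\mathcal B}(B).$$
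*The inequality is strict if $A\in\mathcal B$.*

*Proof.* Crossing is unaffected by taking complements, so we may assume $P=A\cap B$ and $Q=A^c\cap B^c$.

Suppose a cut $C$ crosses $P$. It splits $P$, so it splits $A$ and $B$. It also splits $P^c=A^c\cup B^c$. Since $A^c$ and $B^c$ intersect, it must split one of them. Thus $C$ crosses $A$ or $B$. The same holds if $C$ crosses $Q$.

If $C$ crosses both $P$ and $Q$, then it splits $A,B,A^c,B^c$, so it crosses both $A$ and $B$. Thus every $C\in\mathcal B$ contributes at least as much to the right side as to the left. Finally, $A$ crosses $B$ but crosses no corner. ∎

## 3. The invariant tree

**Theorem B.** *Let a group $\Gamma$ act on $X$ by homeomorphisms. Suppose that the action of a finite index subgroup $\Gamma_0$ is induced by a cocompact action on $T$. Then $\Gamma$ acts on a locally finite tree $S$ such that a subgroup of $\Gamma_0$ is elliptic in $S$ if and only if it is elliptic in $T$.*

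*Proof.* **Step 1: optimal cuts.** Let $\mathcal U$ be the family of shadows. By Lemma 1 with $k=0$, the function $n_{\mathcal U}$ is finite.

The family $\mathcal E=\Gamma\mathcal U$ is a finite union $\gamma_1\mathcal U\cup\dots\cup\gamma_m\mathcal U$, so
$$n_{\mathcal E}(A)\le\sum_i n_{\mathcal U}(\gamma_i^{-1}A)<\infty.$$
The function $n_{\mathcal E}$ is $\Gamma$-invariant, and $\mathcal E$ consists of finitely many $\Gamma$-orbits. So $n_{\mathcal E}$ has a maximum $k$ on $\mathcal E$. Let $\mathcal F$ be the family of all cuts $A$ with $n_{\mathcal E}(A)\le k$. Then $\mathcal U\subset\mathcal E\subset\mathcal F$. Lemma 1 applies to $\mathcal F$, so $n_{\mathcal F}$ is finite too.

Define the $\Gamma$-invariant *weight*
$$w(A)=\bigl(n_{\mathcal E}(A),\,n_{\mathcal F}(A)\bigr)\in\mathbb N^2,$$
and order $\mathbb N^2$ lexicographically. For distinct $a,a'\in X$, call a cut *optimal for $\{a,a'\}$* if it has least weight among the cuts that split $\{a,a'\}$. Such cuts exist because $\mathbb N^2$ is well ordered. They lie in $\mathcal F$ because some shadow splits $\{a,a'\}$.

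Let $\mathcal N\subset\mathcal F$ be the family of cuts that are optimal for some pair. It is $\Gamma$-invariant, is closed under complements, and separates the points of $X$.

**Step 2: no two members of $\mathcal N$ cross.** Suppose that $A$ is optimal for $\{a,a'\}$, that $B$ is optimal for $\{b,b'\}$, and that they cross. We may assume $w(A)\le w(B)$. Lemma 2, applied to $\mathcal E$ and to $\mathcal F\ni A$, gives
$$w(P)+w(Q)<w(A)+w(B)\tag{$*$}$$
for both pairs $P,Q$ of opposite corners.

The corners containing $b$ and $b'$ each split $\{b,b'\}$, so each has weight at least $w(B)$. By $(*)$ they are not opposite. Hence they lie on the same side of $A$.

One of $a,a'$ lies on the other side of $A$. Its corner splits $\{a,a'\}$, so it has weight at least $w(A)$. It is also opposite to the corner of $b$ or of $b'$. This contradicts $(*)$.

**Step 3: $\mathcal N$ is a base of the topology.** This is the usual argument for a conical limit point. Let $U$ be a cylinder, let $\xi\in U$, and pick $\eta\notin U$.

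Beyond the edge of $U$, the ray from $o$ to $\xi$ contains infinitely many oriented edges $e_i$ in a single $\Gamma_0$-orbit. Write $g_ie_i=e$ with $g_i\in\Gamma_0$. Then $g_i\xi$ lies in the shadow of $e$ and $g_i\eta$ does not. After passing to a subsequence, $g_i\xi\to a$ and $g_i\eta\to b$ with $a\ne b$. Choose $A\in\mathcal N$ with $a\in A$ and $b\notin A$.

The set $g_i(U^c)$ is the shadow of an edge that points away from $e$ and whose distance from $e$ tends to infinity. So for large $i$ it is a cylinder too deep to be split by $A$. For large $i$ we also have $g_i\xi\in A$ and $g_i\eta\notin A$, and hence $g_i(U^c)\subset A^c$. Therefore $\xi\in g_i^{-1}A\subset U$, with $g_i^{-1}A\in\mathcal N$.

**Step 4: $\mathcal N$ is the set of oriented edges of a locally finite tree.** The *children* of $A\in\mathcal N$ are the maximal members of $\mathcal N$ properly contained in $A$. By Lemma 1, only finitely many members of $\mathcal N$ lie between two given ones. So every member properly contained in $A$ is reached from $A$ by a finite chain of children.

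Distinct children of $A$ are disjoint, because they do not cross and their other three corners are nonempty. They cover $A$, by Step 3 and because $X$ has no isolated points. By compactness, they partition $A$ into finitely many parts, and there are at least two parts.

Fix $A_0\in\mathcal N$. Joining each set to its children makes the members of $\mathcal N$ contained in $A_0$ into a locally finite rooted tree. The same holds for $A_0^c$. Join the two roots by an edge to obtain a tree $S$.

Label the oriented edge from a vertex to its child $B$ by $B$, and the edge from $A_0^c$ to $A_0$ by $A_0$. Give reversed edges the complementary labels. No member of $\mathcal N$ crosses $A_0$, so this is a bijection from the oriented edges of $S$ onto $\mathcal N$.

The labels of the edges leaving any vertex partition $X$ into at least three parts. So labels strictly decrease along reduced paths. Any two edges, suitably oriented, lie on a reduced path, and the four possible proper inclusions of $B$ or $B^c$ in $A$ or $A^c$ are mutually exclusive. Hence $B\subsetneq A$ exactly when $B$ comes after $A$ on a reduced path. In particular, $B$ immediately follows $A$ exactly when $B$ is a child of $A$.

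Thus incidence of edges in $S$ is determined by inclusion and complementation in $\mathcal N$. Both are preserved by $\Gamma$, so $\Gamma$ acts on $S$.

**Step 5: elliptic subgroups.** A group acting on a locally finite tree is elliptic if and only if all its orbits of oriented edges are finite. The oriented edges of $T$ and $S$ are $\Gamma_0$-equivariantly identified with $\mathcal U$ and $\mathcal N$ respectively.

Both families are bases of $X$ consisting of compact sets. So each member of one is a finite union of members of the other. A subgroup of $\Gamma_0$ therefore has finite orbits on $\mathcal U$ if and only if it has finite orbits on $\mathcal N$. ∎

## 4. Proof of Theorem A

Let $T\in\mathcal D$ have a finite $H$-orbit. Let $\Gamma\le\mathrm{Aut}(G)$ be the preimage of $H$, and let $\Gamma_0$ be the preimage of the stabilizer of $T$ in $H$. Then $\Gamma_0$ has finite index in $\Gamma$ and contains $\mathrm{Inn}(G)$.

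**The action on the ends.** For $\phi\in\Gamma$, a *$\phi$-map* is a Lipschitz map $f\colon T\to T$ with $f(gx)=\phi(g)f(x)$ for all $g$ and $x$. To construct one, send a representative $v$ of each vertex orbit to a vertex fixed by the elliptic group $\phi(G_v)$. Then extend equivariantly, and linearly over edges.

By cocompactness, any two $\phi$-maps are at bounded distance. The composite of a $\phi$-map and a $\psi$-map is a $\phi\psi$-map. Taking $\psi=\phi^{-1}$ shows that these maps are quasi-isometries. They therefore define an action of $\Gamma$ on the ends of $T$ by homeomorphisms.

For $\phi\in\Gamma_0$, some $\phi$-map is a homothety, by the definition of $\Gamma_0$. For conjugation by $g\in G$ we may take $g$ itself.

The tree $T$ is cocompact, has no leaves, and is neither a point nor a line. Forgetting its vertices of valence 2 thus gives a tree as in Section 2. The homotheties are automorphisms of this tree, and such automorphisms are determined by their action on the ends. So $\Gamma_0$ acts cocompactly on this tree, and Theorem B applies.

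**The fixed point.** Let $S$ be the tree given by Theorem B. Subdivide each edge once to remove inversions, and give all edges length 1. The group $G$ acts on $S$ through $\mathrm{Inn}(G)\le\Gamma_0$, with the same elliptic subgroups as in $T$. Hence $G$ has a unique minimal invariant subtree $S_0$, which is irreducible and belongs to $\mathcal D$.

Since $\mathrm{Inn}(G)$ is normal in $\Gamma$, the subtree $S_0$ is $\Gamma$-invariant. Each $\phi\in\Gamma$ acts on it by an isometry satisfying
$$\phi\cdot(gx)=\phi(g)(\phi\cdot x).$$
This says that $H$ fixes the point $S_0\in\mathcal D$. ∎

## Appendix: the space $\mathcal D_G$

Let $G\in GVP(n)$, and let $T_0$ be the minimal subtree of a tree as in the definition. Since $T_0$ is locally finite, all its vertex and edge stabilizers are commensurable. In particular they are virtually polycyclic, and $G$ is finitely generated. The two facts below are known; see [GL, §4] and [Fo].

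**Every $T\in\mathcal D_G$ is locally finite.** Choose an equivariant map $T_0\to T$ that sends vertices to vertices and is linear on edges. It is onto, by minimality. So for an edge $e$ at a vertex $v$ of $T$, there are an edge $e_0$ and a vertex $v_0$ of $T_0$ with
$$G_{e_0}\le G_e\le G_v\le G_{v_0}.$$
Hence $[G_v:G_e]<\infty$. Since $T/G$ is finite, $v$ has finite valence.

**$\mathrm{Out}(G)$ preserves $\mathcal D_G$.** The image of a vertex stabilizer of $T_0$ under an automorphism is virtually polycyclic and commensurable with all its conjugates. Ellipticity passes to finite index overgroups. So it suffices to show that a polycyclic subgroup $Q$ commensurable with all its conjugates is elliptic in $T_0$.

Suppose it is not. Take a series $1=Q_0\lhd\dots\lhd Q_m=Q$ with cyclic quotients, and let $Q_i$ be its first nonelliptic term. An element $q$ generating $Q_i$ modulo $Q_{i-1}$ acts without a fixed point on the fixed subtree of $Q_{i-1}$. Its axis $L$ lies in that subtree, so $L$ is the unique $Q_i$-invariant line. By normality and induction, $L$ is the unique $Q_j$-invariant line for every $j\ge i$.

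For any $g\in G$, a positive power of $gqg^{-1}$ lies in $Q$ and so preserves $L$. Its axis is $gL$, whence $gL=L$. This contradicts irreducibility.
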